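\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,bbm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\bbull}{\mathbin{\bar{\bullet}}}

\title{A short proof of the twisting theorem for tube algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

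\begin{document}

\begin{abstract}
Bhowmick, Ghosh, Rakshit, and Yamashita proved that twisting a graded rigid C$^*$-tensor category by a group $3$-cocycle twists its tube algebra by a groupoid $2$-cocycle.
We give a short proof of this theorem, for all annular algebras adapted to the grading.
The involution is characterized by a linear equation containing the same three associators as the product, so that the effect of twisting on both operations can be read off directly.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quantum double} of a rigid C$^*$-tensor category can be studied through a single $*$-algebra assembled from its morphism spaces, namely Ocneanu's \emph{tube algebra}~\cite{Ocn94}.
Its representations correspond to unitary half-braidings, by the work of Izumi~\cite{Izu00} in the finite case and of Popa, Shlyakhtenko, and Vaes~\cite{PSV18} in general.
Ghosh and Jones~\cite{GJ16} placed it in the larger class of \emph{annular algebras}.

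If a category $\cC$ is graded over a group $\Gamma$, multiplying its associator by a $3$-cocycle $\omega$ on $\Gamma$ gives a new category $\cC^\omega$.
For the category of $\Gamma$-graded Hilbert spaces this leads to the twisted double of Dijkgraaf, Pasquier, and Roche~\cite{DPR90}.
Willerton~\cite{Wil08} described that algebra by transgressing $\omega$ to a $2$-cocycle $\psi$ on the conjugation groupoid $\cG$ of $\Gamma$, and Bisch, Das, Ghosh, and Rakshit~\cite{BDGR17} computed the tube algebra together with its involution (see also~\cite{Bar25}).
The general case is due to Bhowmick, Ghosh, Rakshit, and Yamashita~\cite[Theorem~4.8]{BGRY18}: an annular algebra of $\cC$ adapted to the grading is a Fell bundle over $\cG$, and the corresponding algebra of $\cC^\omega$ is its twist by $\psi$.

The aim of this note is to simplify the proof of that theorem.
The comparison of products is immediate, and the work in~\cite{BGRY18} lies in two other places.
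The cocycle property of $\psi$ is obtained by cancelling twelve values of $\omega$ through four instances of the $3$-cocycle identity.
The twisted involution is computed from the dualities of $\cC^\omega$, which gives a phase of a different shape from $\psi$, and two more instances of the identity are needed to convert it.
We perform neither calculation.

The main observation is that the involution should be compared through an equation that determines it, instead of through its defining formula.
This equation (Lemma~\ref{lem:invol}) contains only one of the two duality morphisms, which can be kept fixed under twisting, and it contains exactly the three associators of the product formula.
The required phase therefore appears at once.
The equation is a form of Frobenius reciprocity, or of the calculus of mates~\cite{KS74}; what we add is its use for this comparison.
The cocycle property of $\psi$ comes from the associativity of the operation underlying the product.
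This viewpoint is known for pointed categories, see Ganter and Usher~\cite[Proposition~3.5]{GU16} and Bartsch, Bullimore, and Grigoletto~\cite[Section~2.5.2]{BBG23}.
Both steps rest on the usual passage to a strict category, whose short proof is included.

\smallskip
Section~\ref{sec:prelim} collects conventions and standard facts.
Section~\ref{sec:formulas} recalls annular algebras and establishes the two identities we need.
The theorem is proved in Section~\ref{sec:twist}, and Section~\ref{sec:examples} illustrates it in two simple cases.

\section{Preliminaries}\label{sec:prelim}

Categories are small, $\bT$ is the unit circle, and $\Gamma$ is an arbitrary discrete group with unit $e$.

\subsection{Tensor categories}

We write $\cC(X,Y)$ for morphism spaces and $\alpha_{X,Y,Z}\colon (X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ for associators.
As in~\cite{BGRY18}, the unit constraints are taken to be identities, so $\alpha_{X,Y,Z}$ is an identity whenever one of its arguments is $\un$.
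The following is the elementary half of the Joyal--Street proof~\cite{JS93} of Mac Lane's coherence theorem.

\begin{lem}\label{lem:strict}
Every monoidal category $\cD$ admits a faithful monoidal functor $L$, with invertible structure morphisms, into a strict monoidal category.
\end{lem}

\begin{proof}
The endofunctors of $\cD$ form a strict monoidal category under composition.
Put $L(X)=X\otimes(-)$ and $L(f)=f\otimes 1$, with structure isomorphisms $\alpha_{X,Y,-}\colon L(X\otimes Y)\to L(X)L(Y)$.
The associativity axiom for a monoidal functor is then the pentagon equation
\[
(1_X\otimes\alpha_{Y,Z,W})\,\alpha_{X,Y\otimes Z,W}\,(\alpha_{X,Y,Z}\otimes 1_W)=\alpha_{X,Y,Z\otimes W}\,\alpha_{X\otimes Y,Z,W},
\]
and the unit axioms hold by our convention.
Since the component of $L(f)$ at $\un$ is $f$, the functor is faithful.
\end{proof}

The structure isomorphisms identify the image of any bracketed product of $X_1,\ldots,X_n$ with $L(X_1)\cdots L(X_n)$.
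Under these identifications $L$ preserves compositions and tensor products of morphisms and turns associators into identities.
An equation in $\cD$ holds if and only if its image does.
We refer to this passage as \emph{erasing the associators}, and omit $L$ from the notation.

For C$^*$-tensor categories we follow~\cite[Chapter~2]{NT13}.
They are assumed to have simple unit, finite direct sums, and subobjects.
Such a category $\cC$ is \emph{rigid} if for each object $S$ there are an object $\bar S$ and morphisms $R\in\cC(\un,\bar S\otimes S)$ and $\bar R\in\cC(\un,S\otimes\bar S)$ solving the conjugate equations
\begin{equation}\label{eq:conj}
(1_S\otimes R^*)\,\alpha_{S,\bar S,S}\,(\bar R\otimes 1_S)=1_S,\qquad
(R^*\otimes 1_{\bar S})\,\alpha^{-1}_{\bar S,S,\bar S}\,(1_{\bar S}\otimes\bar R)=1_{\bar S}.
\end{equation}
In that case every object is a finite direct sum of simple ones.
We fix a set $\cI$ of representatives of the simple objects.
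For $S\in\cI$ we take $\bar S$ in $\cI$.
It is the only element of $\cI$ with $\cC(\un,\bar S\otimes S)\neq 0$, and this space is one-dimensional~\cite[Section~2.2]{NT13}.

\subsection{Gradings and \texorpdfstring{$3$}{3}-cocycles}

A \emph{$\Gamma$-grading} of $\cC$ is a decomposition $\cC=\bigoplus_{s\in\Gamma}\cC_s$ into mutually orthogonal full subcategories with $\cC_s\otimes\cC_t\subset\cC_{st}$ up to isomorphism.
Objects isomorphic to ones in $\cC_s$ are \emph{homogeneous of degree} $s$.
Simple objects are homogeneous, $\un$ has degree $e$, and $\bar S$ has degree $s^{-1}$ if $S$ has degree $s$.

Let $\omega\colon\Gamma^3\to\bT$ be a normalized $3$-cocycle.
This means that
\[
\omega(s,t,u)\,\omega(s,tu,v)\,\omega(t,u,v)=\omega(st,u,v)\,\omega(s,t,uv),
\]
and that $\omega$ takes the value $1$ when an argument is $e$.
The C$^*$-tensor category $\cC^\omega$ is obtained from $\cC$ by changing only the associator, which becomes
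\begin{equation}\label{eq:twisted-assoc}
\alpha^\omega_{S,T,U}=\omega(s,t,u)\,\alpha_{S,T,U}
\end{equation}
on objects of degrees $s,t,u$.

If $\cC$ is rigid then so is $\cC^\omega$.
Indeed, for $S$ of degree $s$, twisting multiplies the left hand sides in~\eqref{eq:conj} by $\omega(s,s^{-1},s)$ and $\bar\omega(s^{-1},s,s^{-1})$.
These numbers agree by the cocycle identity at $(s,s^{-1},s,s^{-1})$, so a rescaling of $\bar R$ restores both equations.
This standard argument, also given in~\cite{BGRY18}, serves only to make the annular algebras of $\cC^\omega$ well defined.
The value of the scalar will not be needed.

\subsection{Groupoid cocycles and Fell bundles}

Let $\cG=\Gamma\ltimes\Gamma$ be the conjugation groupoid.
Its objects are the elements of $\Gamma$, and $(s,a)$ is an arrow from $a$ to $sas^{-1}$.
For arrows
\begin{equation}\label{eq:pair}
h=(t,a)\colon a\to b,\qquad g=(s,b)\colon b\to c,
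\end{equation}
the composite is $gh=(st,a)$.
A \emph{normalized $2$-cocycle} on $\cG$ is a $\bT$-valued function $\psi$ on composable pairs such that
\[
\psi(g,h)\,\psi(gh,l)=\psi(h,l)\,\psi(g,hl),
\]
and $\psi(g,h)=1$ if $g$ or $h$ is an identity arrow.

We use the term \emph{Fell bundle} over $\cG$~\cite{Yam90,Kum98} in the algebraic sense of~\cite{BGRY18}.
It is a $*$-algebra $A=\bigoplus_{g\in\cG}A_g$ with $A_g^*\subset A_{g^{-1}}$, in which $A_gA_h$ lies in $A_{gh}$ for composable pairs and vanishes for the others.
Its \emph{twist by $\psi$} is the same graded space with the operations
\[
(x,y)\mapsto\psi(g,h)\,xy,\qquad x\mapsto\bar\psi(g^{-1},g)\,x^*\qquad(x\in A_g,\ y\in A_h).
\]

\section{Two formulas for nonstrict categories}\label{sec:formulas}

\subsection{Annular algebras}

In any monoidal category, morphisms $f\colon S\otimes Y\to Z\otimes S$ and $f'\colon T\otimes X\to Y\otimes T$ can be pasted to a morphism $(S\otimes T)\otimes X\to Z\otimes(S\otimes T)$, namely
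\begin{equation}\label{eq:paste}
f\diamond f'=\alpha_{Z,S,T}\,(f\otimes 1_T)\,\alpha^{-1}_{S,Y,T}\,(1_S\otimes f')\,\alpha_{S,T,X}.
\end{equation}
In a rigid C$^*$-tensor category $\cC$, a morphism $f\colon S\otimes X\to Y\otimes S$ with $S\in\cI$ also gives a morphism $\bar S\otimes Y\to X\otimes\bar S$,
\begin{equation}\label{eq:sharp}
f^\#=\Bigl(\bigl((R^*\otimes 1_X)\,\alpha^{-1}_{\bar S,S,X}\,(1_{\bar S}\otimes f^*)\bigr)\otimes 1_{\bar S}\Bigr)\,
\alpha^{-1}_{\bar S,Y\otimes S,\bar S}\,
\Bigl(1_{\bar S}\otimes\bigl(\alpha^{-1}_{Y,S,\bar S}\,(1_Y\otimes\bar R)\bigr)\Bigr).
\end{equation}
Here $(R,\bar R)$ is a solution of~\eqref{eq:conj}.
It is customary to take a standard one, but Lemma~\ref{lem:invol} will show that the choice has no effect.

Given a family $\scX=\{X_j\}_{j\in\cJ}$ of objects of $\cC$, consider the vector space
\[
\cA=\bigoplus_{j,k\in\cJ,\ S\in\cI}\cA^S_{k,j},\qquad \cA^S_{k,j}=\cC(S\otimes X_j,X_k\otimes S).
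\]
For an arbitrary object $V$, a morphism $F\colon V\otimes X_j\to X_k\otimes V$ represents the element
\[
[F]=\sum_i(1_{X_k}\otimes w_i^*)\,F\,(w_i\otimes 1_{X_j})\in\cA,
\]
where the $w_i\colon U_i\to V$ are any isometries with $U_i\in\cI$ and $\sum_iw_iw_i^*=1_V$.
The \emph{annular algebra} of $\scX$ is $\cA$ with the involution $\#$ and the product
\[
f\bullet f'=\delta_{k,k'}\,[f\diamond f']\qquad(f\in\cA^S_{m,k},\ f'\in\cA^T_{k',j}).
\]
This is the $*$-algebra of~\cite[Section~3]{GJ16}, with the associators written out as in~\cite[Section~3.1]{BGRY18}.
The choice $\scX=\cI$ gives the \emph{tube algebra}.

\subsection{Identities for pasting and involution}

The first identity holds in every monoidal category.

\begin{lem}\label{lem:assoc}
Let $f$ and $f'$ be as in~\eqref{eq:paste}, and let $f''\colon U\otimes W\to X\otimes U$.
Then
\[
(1_Z\otimes\alpha_{S,T,U})\,\bigl((f\diamond f')\diamond f''\bigr)=\bigl(f\diamond(f'\diamond f'')\bigr)\,(\alpha_{S,T,U}\otimes 1_W).
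\]
\end{lem}

\begin{proof}
With the associators erased, each side is
$(f\otimes 1_T\otimes 1_U)(1_S\otimes f'\otimes 1_U)(1_S\otimes 1_T\otimes f'')$.
\end{proof}

The second one replaces~\eqref{eq:sharp} by an equation in which $\bar R$ does not occur.

\begin{lem}\label{lem:invol}
Let $\cC$ be a rigid C$^*$-tensor category, $S\in\cI$, and $f\in\cC(S\otimes X,Y\otimes S)$.
For any nonzero $R\in\cC(\un,\bar S\otimes S)$, the morphism $f^\#$ is the unique $p\in\cC(\bar S\otimes Y,X\otimes\bar S)$ such that
\begin{equation}\label{eq:mate}
(1_X\otimes R^*)\,\alpha_{X,\bar S,S}\,(p\otimes 1_S)\,\alpha^{-1}_{\bar S,Y,S}
=(R^*\otimes 1_X)\,\alpha^{-1}_{\bar S,S,X}\,(1_{\bar S}\otimes f^*).
\end{equation}
\end{lem}

\begin{proof}
The equation is unchanged by rescaling $R$, and $\cC(\un,\bar S\otimes S)$ is one-dimensional.
So we may assume that $R$ is the morphism used in~\eqref{eq:sharp}.
Erase the associators, and let $q$ denote the right hand side of~\eqref{eq:mate}.
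Then~\eqref{eq:mate} and~\eqref{eq:sharp} read
\[
(1_X\otimes R^*)(p\otimes 1_S)=q,\qquad f^\#=(q\otimes 1_{\bar S})(1_{\bar S\otimes Y}\otimes\bar R).
\]
By the conjugate equations~\eqref{eq:conj}, the maps $p\mapsto(1_X\otimes R^*)(p\otimes 1_S)$ and $q\mapsto(q\otimes 1_{\bar S})(1_{\bar S\otimes Y}\otimes\bar R)$ are inverse to each other.
Hence~\eqref{eq:mate} holds if and only if $p=f^\#$.
\end{proof}

\section{Twisting of annular algebras}\label{sec:twist}

Fix a $\Gamma$-graded rigid C$^*$-tensor category $\cC$ and a normalized $3$-cocycle $\omega$ on $\Gamma$.
Let $\scX$ be \emph{adapted} to the grading, which means that every $X_j$ is homogeneous.
The space $\cA$, the map $F\mapsto[F]$, and the assignment $S\mapsto\bar S$ are described without reference to the associator, so they are common to $\cC$ and $\cC^\omega$.
We keep $(\bullet,\#)$ for the operations coming from $\cC$, and write $(\bbull,\star)$ for those coming from $\cC^\omega$.

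\subsection{The Fell bundle}

Suppose that $S$, $X_j$, $X_k$ have degrees $s$, $a$, $b$.
Then $S\otimes X_j$ and $X_k\otimes S$ have degrees $sa$ and $bs$, so $\cA^S_{k,j}$ vanishes unless $b=sas^{-1}$.
For an arrow $g=(s,a)\colon a\to b$ of $\cG$, let $\cA_g$ be the sum of the spaces $\cA^S_{k,j}$ with these degrees.
Thus $\cA=\bigoplus_{g\in\cG}\cA_g$.

The factor $\delta_{k,k'}$ makes $\cA_g\bullet\cA_h$ vanish unless $g$ and $h$ are composable.
If they are, the product lies in $\cA_{gh}$, since the simple subobjects of $S\otimes T$ have degree $st$.
Moreover $\cA_g^\#\subset\cA_{g^{-1}}$, since $\bar S$ has degree $s^{-1}$.
So $(\cA,\bullet,\#)$ is a Fell bundle over $\cG$.
The same reasoning applies to $(\cA,\bbull,\star)$, with the same fibers.

\subsection{The twisted algebra}

For a composable pair as in~\eqref{eq:pair}, put
\begin{equation}\label{eq:psi}
\psi(g,h)=\omega(c,s,t)\,\bar\omega(s,b,t)\,\omega(s,t,a).
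\end{equation}
These are the values of $\omega$ and $\bar\omega$ attached to the three associators in~\eqref{eq:paste}, when $S,T,X,Y,Z$ have degrees $s,t,a,b,c$.

\begin{prop}[cf.~{\cite[Theorem~3]{Wil08}}]\label{prop:cocycle}
The function $\psi$ is a normalized $2$-cocycle on $\cG$.
\end{prop}

\begin{proof}
If $s=e$ or $t=e$, every factor in~\eqref{eq:psi} equals $1$.

Let $\cP$ be the monoidal category with object set $\Gamma$, in which each object has automorphism group $\bT$ and there are no other morphisms.
The tensor product is multiplication in $\Gamma$ and in $\bT$, and the associator is $\omega$.
For $g=(s,a)\colon a\to b$, regard $1\in\bT$ as a morphism $v_g\colon s\otimes a\to b\otimes s$.
Then $v_g\diamond v_h=\psi(g,h)\,v_{gh}$ by~\eqref{eq:paste}.
For composable arrows $g,h,l$ with first coordinates $s,t,u$, Lemma~\ref{lem:assoc} applied to $v_g,v_h,v_l$ therefore says
\[
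\omega(s,t,u)\,\psi(g,h)\,\psi(gh,l)=\psi(h,l)\,\psi(g,hl)\,\omega(s,t,u).\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem~4.8]{BGRY18}}]\label{thm:main}
The annular algebra $(\cA,\bbull,\star)$ of $\cC^\omega$ is the twist of the Fell bundle $(\cA,\bullet,\#)$ by $\psi$.
That is, for all $g\in\cG$, all $h$ such that $gh$ is defined, and all $x\in\cA_g$ and $y\in\cA_h$,
\[
x\bbull y=\psi(g,h)\,x\bullet y,\qquad x^\star=\bar\psi(g^{-1},g)\,x^\#.
\]
\end{thm}

\begin{proof}
Substituting~\eqref{eq:twisted-assoc} into~\eqref{eq:paste} multiplies $f\diamond f'$ by $\psi(g,h)$, which is the first formula.

For the second, let $g=(s,a)\colon a\to b$ and $f\in\cA^S_{k,j}\subset\cA_g$, and put $X=X_j$ and $Y=X_k$.
Choose a nonzero $R\in\cC(\un,\bar S\otimes S)=\cC^\omega(\un,\bar S\otimes S)$.
Lemma~\ref{lem:invol} for $\cC^\omega$ gives
\begin{multline*}
\omega(a,s^{-1},s)\,\bar\omega(s^{-1},b,s)\;(1_X\otimes R^*)\,\alpha_{X,\bar S,S}\,(f^\star\otimes 1_S)\,\alpha^{-1}_{\bar S,Y,S}\\
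=\bar\omega(s^{-1},s,a)\;(R^*\otimes 1_X)\,\alpha^{-1}_{\bar S,S,X}\,(1_{\bar S}\otimes f^*).
\end{multline*}
Collected on the left, the three scalars are $\psi(g^{-1},g)$ by the definition~\eqref{eq:psi}.
Thus $p=\psi(g^{-1},g)f^\star$ solves~\eqref{eq:mate} in $\cC$, and uniqueness gives $\psi(g^{-1},g)f^\star=f^\#$.
\end{proof}

\begin{rem}
In~\cite{BGRY18} the category $\cC$ is taken to be strict, and $\scX$ is required to be full in the sense that every simple object embeds in some $X_j$.
Neither assumption was used above.
\end{rem}

Restricting to the arrows from an object to itself, we recover the description over centralizers.

\begin{cor}
Let $C_\Gamma(a)$ be the centralizer of $a\in\Gamma$.
The passage from $\cC$ to $\cC^\omega$ twists the graded $*$-algebra $\bigoplus_{s\in C_\Gamma(a)}\cA_{(s,a)}$ by the group $2$-cocycle
$(s,t)\mapsto\omega(a,s,t)\,\bar\omega(s,a,t)\,\omega(s,t,a)$.
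For $a=e$ this $*$-algebra is unchanged.
\end{cor}

\section{Examples}\label{sec:examples}

The following cases are known, and are included to compare conventions.

\begin{expl}
Let $\cC$ be the category of finite dimensional $\Gamma$-graded Hilbert spaces, and take $\scX=\cI$.
Each $\cA_g$ is spanned by one element $v_g$, with $v_g\bullet v_h=v_{gh}$ and $v_g^\#=v_{g^{-1}}$.
Theorem~\ref{thm:main} gives $v_g\bbull v_h=\psi(g,h)\,v_{gh}$ and $v_g^\star\bbull v_g=v_{g^{-1}g}$.
So the tube algebra of $\cC^\omega$ is the $\psi$-twisted groupoid $*$-algebra of $\cG$, as in~\cite{Wil08,BDGR17}.
\end{expl}

\begin{expl}
Let $\Gamma=\Z/2\Z=\{0,1\}$ and $\omega(s,t,u)=(-1)^{stu}$, and let $\cC$ be any $\Gamma$-graded rigid C$^*$-tensor category.
For $x\in\cA_{(s,a)}$ and $y\in\cA_{(t,a)}$ we obtain
\[
x\bbull y=(-1)^{ast}\,x\bullet y,\qquad x^\star=(-1)^{as}\,x^\#.
\]
The sum of $s$ and $t$ in $\Gamma$ is represented by the integer $s+t-2st$.
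It follows that multiplication by $(\sqrt{-1})^{as}$ on $\cA_{(s,a)}$ is a $*$-isomorphism from $(\cA,\bbull,\star)$ to $(\cA,\bullet,\#)$, in agreement with~\cite[Section~5.1]{BGRY18}.
\end{expl}

\end{document}
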